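\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,bbm}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Pe}{\mathrm{P}_{\mathrm{e}}}
\newcommand{\Pfb}{\mathrm{P}_{\mathrm{e,fb}}}
\newcommand{\Mfb}{M^\ast_{\mathrm{fb}}}

\begin{document}

\title{The third-order term in the normal approximation\\ for symmetric finite-state channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
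\maketitle

\begin{abstract}
The logarithm of the optimal code size is determined to within an additive constant for every symmetric indecomposable finite-state channel, with or without feedback. The third-order term is $\ln\sqrt n$ unless the channel satisfies an algebraic singularity condition, in which case it is bounded. This removes the memoryless assumption from a theorem of Altu\u{g} and Wagner. The state may be hidden, and no positivity or filter stability is assumed. For decomposable symmetric channels, the same accuracy is obtained at all but finitely many error probabilities, and the coefficient of $\ln n$ can be any number in $[0,1/2]$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $M^\ast(n,\epsilon)$ be the size of the largest code of length $n$ whose average error probability is at most $\epsilon$. For a symmetric discrete memoryless channel (DMC) with capacity $C$ and dispersion $V$, Altu\u{g} and Wagner \cite[Theorem~1]{aw13}, building on \cite{ppv10} and \cite{pol10}, proved that\footnote{Logarithms are natural.}
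\begin{equation}
\ln M^\ast(n,\epsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\kappa\ln n+O(1).
\label{eq:intro}
\end{equation}
Here $\kappa=0$ if the channel is singular, meaning that the nonzero entries in each column of its transition matrix agree, and $\kappa=1/2$ otherwise. Their converse for singular channels allows feedback \cite{aw19}. For memoryless channels without symmetry, Tomamichel and Tan \cite{tt13} had shown that $\kappa\le1/2$ when the dispersion is positive. Recently, Baghali Khanian \emph{et al.} \cite[Theorem~2.11]{bk26} obtained $\kappa=0$ for all singular channels with a single positive dispersion, and Fang and Song \cite{fs26} settled the exotic channels. Bounds on the constant term, and refinements for small $\epsilon$, appear in \cite{moulin17} and \cite{yke24}.

Much less is known when the channel has memory. The dispersion has been found for additive Markov noise \cite{hayashi09}, for the Gilbert--Elliott channel \cite{ppv11}, for channels whose state is known at both terminals \cite{tt14}, and for a class of covariant channels \cite[Theorem~8.1]{bk26}. For the Gilbert--Elliott channel, the remainder after the second term in \cite{ppv11} is $O(\ln n)$ if the receiver sees the state and $o(\sqrt n)$ if it does not. To our knowledge, the third-order term has not been identified even for this channel.

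We prove \eqref{eq:intro}, with $\kappa\in\{0,1/2\}$, for every symmetric indecomposable finite-state channel, and we show that feedback changes only the bounded term (Theorem~\ref{thm:main}). The theorem of \cite{aw13} is the case of one state. We then drop indecomposability (Theorem~\ref{thm:general}). The expansion survives, but $\kappa$ becomes an explicit weighted average of $0$ and $1/2$.

Three features of hidden states have no memoryless counterpart. First, the information density is a difference of logarithms of random matrix products. These matrices may contain zeros, and the posterior of the state need not forget its initial value \cite{kaijser75}. Lemma~\ref{lem:forget} shows that predictions of the observations forget it exponentially fast nonetheless. Second, the gain of $\ln\sqrt n$ requires anti-concentration of the information density given the output, which we obtain by resampling blocks (Lemma~\ref{lem:anti}). Third, the memoryless test for singularity, namely vanishing reverse dispersion, gives the wrong answer (Section~\ref{ssec:reverse}). The correct condition is Definition~\ref{def:singular}.

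\section{Notation, definitions and statement of the results}
\label{sec:results}

\subsection{Notation}
Words are written in boldface, $\one$ is the all-ones column vector, and $\ind\{\cdot\}$ is an indicator. The standard normal distribution function and density are $\Phi$ and $\phi$. Intervals $(a,b]$ consist of integers, and $O_I$ is the restriction of a sequence $O$ to the interval $I$. The norm $\|\cdot\|_p$ is that of $L^p$ for random variables, and $\|\cdot\|$ is the Euclidean norm. The constants $K<\infty$, $c>0$ and $\theta\in(0,1)$ depend only on the channel and may change from line to line.

\subsection{Definitions}
\label{ssec:defs}
A \emph{finite-state channel} has finite input, output and state sets $\cX$, $\cY$ and $\cS$, and an arbitrary fixed distribution for the initial state $S_0$. It is described by nonnegative $\cS\times\cS$ matrices $W(y|x)$. The entry $W(y|x)_{ss'}$ is the probability, given the past, of output $y$ and next state $s'$ when the state is $s$ and the input is $x$. Put
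\[
\bar W(y):=\frac1{|\cX|}\sum_xW(y|x),\qquad T:=\sum_y\bar W(y),\qquad W(\by|\bx):=W(y_1|x_1)\cdots W(y_n|x_n),
\]
and define $\bar W(\by)$ as the analogous product. The terminals do not observe the state. Any state information at the receiver is regarded as part of the output.

\begin{definition}
$\Pe(n,M)$ is the least average error probability of a code of length $n$ with $M$ messages, and $M^\ast(n,\epsilon):=\max\{M:\Pe(n,M)\le\epsilon\}$. When each input may also depend on the earlier outputs, we write $\Pfb(n,M)$ and $\Mfb(n,\epsilon)$.
\end{definition}

The next definition is Gallager's \cite[p.~94]{gallager68}, applied to an array whose entries are matrices.

\begin{definition}
\label{def:symmetric}
The channel is \emph{symmetric} if $\cY$ has a partition $\{\cY_l\}$ such that, in each array $(W(y|x))_{x\in\cX,\,y\in\cY_l}$, all rows contain the same multiset of matrices, and so do all columns.
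\end{definition}

For a symmetric channel $\bar W$ is constant on each $\cY_l$. Thus, given $S_{i-1}$, the law of $(S_i,W(Y_i|X_i),\bar W(Y_i))$ does not depend on the input $X_i$. By induction we obtain the only consequence of symmetry that we use.
\begin{itemize}
\item[(S)] The joint law of $S_0$ and $(S_i,W(Y_i|X_i),\bar W(Y_i))_{i\ge1}$ is the same for every message of every code, with or without feedback, as it is for i.i.d.\ uniform inputs.
\end{itemize}

Call the channel \emph{primitive} if $T$ is irreducible and aperiodic. In that case let $\pi$ be the stationary row vector of $T$.

\begin{definition}
\label{def:singular}
A primitive channel is \emph{singular} if there are nonnegative row vectors $\alpha_s$ and column vectors $\beta_s$, $s\in\cS$, with $\alpha_s(s)=\beta_s(s)=1$, such that for all states $s,s'$ and all words $\bx,\bx',\by$ of equal length,
\begin{equation}
W(\by|\bx)_{ss'}\,W(\by|\bx')_{ss'}>0\quad\Longrightarrow\quad\alpha_sW(\by|\bx)\beta_{s'}=\alpha_sW(\by|\bx')\beta_{s'}.
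\label{eq:singular}
\end{equation}
Otherwise it is \emph{nonsingular}.
\end{definition}

With one state this is the notion used in \cite{aw13}. For a primitive channel with $S_0\sim\pi$ and i.i.d.\ uniform inputs, define
\begin{equation}
\imath_n:=\ln\frac{\pi W(\bY|\bX)\one}{\pi\bar W(\bY)\one},\qquad C:=\lim_{n\to\infty}\frac{\E[\imath_n]}n,\qquad V:=\lim_{n\to\infty}\frac{\Var[\imath_n]}n,
\label{eq:CV}
\end{equation}
where $\bX$ and $\bY$ have length $n$. The limits exist by Lemma~\ref{lem:sum}. By Lemma~\ref{lem:anti}, a nonsingular channel has $V>0$.

An arbitrary channel splits into primitive ones as follows. Let $d$ be the least common multiple of the periods of the recurrent classes of $T$, and let $\cS_1,\cS_2,\dots$ be the recurrent classes of $T^d$. \emph{Component} $j$ is the primitive channel obtained by regarding $d$ uses as one and restricting the state to $\cS_j$. Write $\pi_j$ for its stationary vector, and $dC_j$ and $dV_j$ for its limits in \eqref{eq:CV}. Let $\kappa_j:=0$ if it is singular and $\kappa_j:=1/2$ if not. Let $w_j$ be the probability that the chain $(S_{kd})_{k\ge0}$ with matrix $T^d$ is absorbed in $\cS_j$. We discard the components with $w_j=0$. Finally, put
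\begin{equation}
F_{j,n}(a):=\begin{cases}
\Phi\left(\dfrac{a-nC_j-\kappa_j\ln n}{\sqrt{nV_j}}\right),&V_j>0,\\[2mm]
\ind\{a\ge nC_j\},&V_j=0,
\end{cases}
\qquad
\rho_n(a):=\frac1{\sqrt n}+\sum_{j:V_j=0}\frac1{(a-nC_j)^2}.
\end{equation}
A symmetric channel is \emph{indecomposable} if $T$ has just one recurrent class and this class is aperiodic. Transient states are allowed. Such a channel has one component, whose $C$, $V$ and singularity we attribute to the channel.

\subsection{Results}

\begin{proposition}
\label{prop:ach}
For every finite-state channel and all $n$ and $M$,
\[
\Pe(n,M)\le\sum_jw_jF_{j,n}(\ln M)+K\rho_n(\ln M).
\]
\end{proposition}

\begin{proposition}
\label{prop:conv}
For every symmetric finite-state channel and all $n$ and $M$,
\[
\Pfb(n,M)\ge\sum_jw_jF_{j,n}(\ln M)-K\rho_n(\ln M).
\]
\end{proposition}

These are proved in Sections~\ref{ssec:ach} and~\ref{ssec:conv}. Together they give the following two theorems.

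\begin{theorem}
\label{thm:main}
Consider a symmetric indecomposable finite-state channel with any initial distribution, and let $\epsilon\in(0,1)$.
\begin{itemize}
\item[(i)] If the channel is nonsingular, then $V>0$ and
\[
\ln M^\ast(n,\epsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\ln\sqrt n+O(1).
\]
\item[(ii)] If it is singular and $V>0$, then
\[
\ln M^\ast(n,\epsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+O(1).
\]
\item[(iii)] If $V=0$, then $\ln M^\ast(n,\epsilon)=nC+O(1)$.
\end{itemize}
The same expansions hold for $\ln\Mfb(n,\epsilon)$.
\end{theorem}

\begin{theorem}
\label{thm:general}
Consider any symmetric finite-state channel. Suppose that $\sum_{j:C_j<C}w_j<\epsilon<\sum_{j:C_j\le C}w_j$ for some number $C$. Let $\mathcal J:=\{j:C_j=C,\ V_j>0\}$ and
\[
\Psi(b):=\sum_{j:C_j<C}w_j+\sum_{j\in\mathcal J}w_j\Phi\bigl(b/\sqrt{V_j}\bigr)+\ind\{b\ge0\}\sum_{j:C_j=C,\,V_j=0}w_j.
\]
\begin{itemize}
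\item[(i)] If $\epsilon=\Psi(b)$ and $\Psi$ is continuous at $b$, then
\[
\ln M^\ast(n,\epsilon)=nC+b\sqrt n+\frac{\sum_{j\in\mathcal J}\omega_j\kappa_j}{\sum_{j\in\mathcal J}\omega_j}\,\ln n+O(1),\qquad\omega_j:=\frac{w_j}{\sqrt{V_j}}\,\phi\bigl(b/\sqrt{V_j}\bigr).
\]
\item[(ii)] If $\Psi(0^-)<\epsilon<\Psi(0)$, then $\ln M^\ast(n,\epsilon)=nC+O(1)$.
\end{itemize}
These cases cover all but finitely many $\epsilon\in(0,1)$. The same expansions hold for $\ln\Mfb(n,\epsilon)$.
\end{theorem}

\begin{IEEEproof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
We have $\Pfb\le\Pe$, and both are nondecreasing in $M$. By the propositions, both equal $\sum_jw_jF_{j,n}(\ln M)+O(\rho_n(\ln M))$.

In case (i) of Theorem~\ref{thm:general}, the set $\mathcal J$ is nonempty. Also $C>0$, because for each component $\Pr[\imath_n\le-u]\le e^{-u}$, which by Lemma~\ref{lem:sum} rules out $C_j=0<V_j$. Rounding $M$ to an integer is therefore harmless. Let $\ln M=nC+b\sqrt n+u$ with $|u|\le\ln n$. If some component has $C_j=C$ and $V_j=0$, then $b\ne0$. Hence $\rho_n(\ln M)=O(n^{-1/2})$. By Taylor's theorem, both error probabilities equal
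\[
\epsilon+\frac1{\sqrt n}\sum_{j\in\mathcal J}\omega_j(u-\kappa_j\ln n)+O(n^{-1/2}),
\]
uniformly in $u$. This crosses $\epsilon$ within a bounded distance of the stated value.

In case (ii), let $\ln M=nC\pm u+O(1)$ with $u$ large and fixed. As $n\to\infty$, the error probabilities are eventually within $K/u^2$ of $\Psi(0)$ and of $\Psi(0^-)$, respectively. If $C=0$, the lower bound is simply $M^\ast\ge1$.

The values of $\epsilon$ left out are the sums $\sum_{j:C_j\le C}w_j$ and the endpoints of the jumps of $\Psi$. With a single component they lie in $\{0,1\}$, and Theorem~\ref{thm:main} follows.
\end{IEEEproof}

\begin{remark}
\begin{itemize}
\item[(i)] If all entries of all the matrices $W(y|x)$ are positive and $C>0$, then the channel is nonsingular. Indeed, \eqref{eq:singular} would give $\pi W(\by|\bx)\one\le K\pi W(\by|\bx')\one$ for all words, so $\imath_n$ would be bounded. In particular, a Gilbert--Elliott channel with positive capacity, and with all its transition and crossover probabilities in $(0,1)$, has third-order term $\ln\sqrt n$.
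\item[(ii)] An erasure channel whose erasure pattern is generated by a primitive hidden Markov chain is singular, since $W(\by|\bx)$ is either zero or a function of $\by$.
\item[(iii)] Suppose that the state never changes, and that it selects a binary erasure channel or a binary symmetric channel, both with the same capacity and with positive dispersion. As the initial distribution varies, the coefficient of $\ln n$ at $\epsilon=1/2$ takes every value in $[0,1/2]$. So the dichotomy in Theorem~\ref{thm:main} does not extend to all symmetric channels.
\item[(iv)] It suffices to test \eqref{eq:singular} on words of length at most $2|\cS|^3$. Fix $s$. For each pair of states $(t,t')$, consider the span of the vectors $(\alpha_sW(\by|\bx),\alpha_sW(\by|\bx'))$ over words of length at most $k$ with $W(\by|\bx)_{st}W(\by|\bx')_{st'}>0$. These spaces increase with $k$, those at step $k$ determine those at step $k+1$, and their dimensions sum to at most $2|\cS|^3$.
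\end{itemize}
\end{remark}

\section{Proofs}
\label{sec:proofs}
Both propositions rest on five lemmas. In these lemmas the channel is primitive, though not necessarily symmetric. The inputs are i.i.d.\ uniform, $Z_i:=(X_i,Y_i)$, and $(S_i,Z_i)_{i\in\mathbb Z}$ is the stationary chain. The letter $O$ stands for either of the processes $Z$ and $Y$, and $P(\cdot)$ denotes the probability of the displayed values.

The first lemma uses submultiplicativity of exterior squares, an idea that we take from Benoist \emph{et al.} \cite{bfpp19}. They assume a purification condition. Restricting the matrices to a suitable subspace makes such a condition unnecessary here. See \cite{travers14} for a related bound under a path-merging condition.

\begin{lemma}
\label{lem:forget}
For all $0\le k\le l$, we have $I(S_0;O_{(k,l]}\mid O_{(0,k]})\le K\theta^k$.
\end{lemma}

\begin{IEEEproof}
Let $(N_o)_{ss'}:=\Pr[O_1=o,S_1=s'|S_0=s]$. For a word $w$, let $N_w$ be the corresponding product. If $P(w)=0$ then $N_w=0$, and we ignore such words. Otherwise let $p_w$ be the law of $S_0$ given that $O_1O_2\cdots$ begins with $w$, so that
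\begin{equation}
\mathrm{diag}(\pi)N_w\one=P(w)\,p_w.
\label{eq:posterior}
\end{equation}
Let $\mathcal V$ be the span of all the vectors $N_w\one$, including $\one$. Each $N_o$ maps $\mathcal V$ into itself. Let $\nu(w)$ be the operator norm of $\wedge^2N_w$ on $\wedge^2\mathcal V$, taken to be zero if $\dim\mathcal V=1$. Then the sequence
\[
a_k:=\sum_{|w|=k}\sqrt{\nu(w)}
\]
satisfies $a_{k+l}\le a_ka_l$.

Choose a finite set $\mathcal U$ of words that contains the empty word and all letters, and for which the vectors $N_u\one$, $u\in\mathcal U$, span $\mathcal V$. For probability vectors, $\|p\wedge p'\|$ and $\|p-p'\|$ are within constant factors of each other. By \eqref{eq:posterior} and the equivalence of norms, $\nu(w)$ is therefore within constant factors of
\[
\max_{u,v\in\mathcal U}P(wu)P(wv)\|p_{wu}-p_{wv}\|.
\]
Put $f(w):=\sum_{u\in\mathcal U}\frac{P(wu)}{P(w)}\|p_{wu}-p_w\|$. Taking $v$ empty gives a lower bound on the maximum, and the triangle inequality gives an upper bound:
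\[
cP(w)^2f(w)\le\nu(w)\le KP(w)^2f(w).
\]
Thus $a_k$ is within constant factors of $\E\sqrt{f(O_{(0,k]})}$.

The vectors $\hat p_k:=p_{O_{(0,k]}}$ form a bounded martingale, so
\[
\E f(O_{(0,k]})\le\sum_{u\in\mathcal U}\E\|\hat p_{k+|u|}-\hat p_k\|\to0.
\]
Hence $a_k\to0$, and submultiplicativity gives $a_k\le K\theta^k$. Since $f$ is bounded and $\mathcal U$ contains all letters, $\E\|\hat p_{k+1}-\hat p_k\|\le\E f(O_{(0,k]})\le K\theta^k$. Summing gives $\E\|\hat p_l-\hat p_k\|\le K\theta^k$. The mutual information in the lemma is the expected difference of the entropies of $\hat p_k$ and $\hat p_l$, and entropy is H\"older continuous on the simplex.
\end{IEEEproof}

For an interval $I=(a,b]$ define
\[
\imath(I):=\ln\frac{|\cX|^{|I|}P(Z_I)}{P(Y_I)},\qquad U(I):=\ln\frac1{\pi_{\min}P(S_a,S_b|Z_I)P(S_a,S_b|Y_I)},
\]
where $\pi_{\min}$ is the least entry of $\pi$. Thus $\imath_n=\imath((0,n])$. For consecutive intervals, which may be empty, define
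\[
D(I_1,I_2,I_3):=\imath(I_1\cup I_2\cup I_3)-\imath(I_1\cup I_2)-\imath(I_2\cup I_3)+\imath(I_2).
\]
This vanishes if $I_1$ or $I_3$ is empty.

\begin{lemma}
\label{lem:defect}
Uniformly in the intervals:
\begin{itemize}
\item[(i)] $\E e^{U(I)/2}\le K$ and $|D(I_1,\emptyset,I_3)|\le U(I_1)+U(I_3)$.
\item[(ii)] $\E e^{c|D(I_1,I_2,I_3)|}\le K$ and $\|D(I_1,I_2,I_3)\|_4\le K\theta^{|I_2|}$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(i) We have $\E[1/P(S_a,S_b|O_I)]\le|\cS|^2$, so the first claim follows from the Cauchy--Schwarz inequality. If $I_1$ and $I_3$ meet at time $t$, the Markov property gives
\[
\frac{P(O_{I_1\cup I_3})}{P(O_{I_1})P(O_{I_3})}=\sum_s\frac{\Pr[S_t=s|O_{I_1}]\Pr[S_t=s|O_{I_3}]}{\pi(s)}.
\]
This lies between $P(S_t|O_{I_1})P(S_t|O_{I_3})$ and $1/\pi_{\min}$. Apply these bounds with $O=Z$ and with $O=Y$.

(ii) The exponential moment follows from (i), since $D(I_1,I_2,I_3)=D(I_1\cup I_2,\emptyset,I_3)-D(I_2,\emptyset,I_3)$. Next, $D=D_Z-D_Y$, where $D_O$ is the information density of $O_{I_1}$ and $O_{I_3}$ given $O_{I_2}$. If $I_1$ ends at time $t$, data processing and Lemma~\ref{lem:forget} give
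\[
\E D_O\le I(S_t;O_{I_3}|O_{I_2})\le K\theta^{|I_2|}.
\]
The mean of the negative part of a log-likelihood ratio is at most the total variation distance. By Pinsker's inequality, therefore, $\E|D_O|\le\E D_O+\sqrt{2\E D_O}$. So $\|D\|_1\le K\theta^{|I_2|}$, and we interpolate with the bound $\|D\|_8\le K$.
\end{IEEEproof}

We will use the following theorem of Jirak \cite{jirak16}. Let $(\zeta_i)_{i\in\mathbb Z}$ be i.i.d., and let $H_k=h(\zeta_k,\zeta_{k-1},\dots)$ belong to $L^3$. Let $H_k'$ be obtained from $H_k$ by replacing $\zeta_0$ with an independent copy. Suppose that $\sum_{k\ge1}k^2\|H_k-H_k'\|_3<\infty$ and $\sum_{k\in\mathbb Z}\mathrm{Cov}(H_0,H_k)>0$. Then the distribution function of the standardized sum $H_1+\dots+H_n$ is uniformly within $O(n^{-1/2})$ of $\Phi$.

\begin{lemma}
\label{lem:sum}
The limits in \eqref{eq:CV} exist. If $V=0$, then $\|\imath_n-nC\|_2\le K$. If $V>0$, there are functions $e_n$ of $(Z_i)_{i\le n}$ with $\|e_n\|_2\le K$ and $\|e_n-e_m\|_2\le K\theta^m$ for $m\le n$, such that
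\begin{equation}
\sup_a\left|\Pr[\imath_n+e_n\le a]-\Phi\left(\frac{a-nC}{\sqrt{nV}}\right)\right|\le\frac K{\sqrt n}.
\label{eq:BE0}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $H_k^{(r)}:=\imath((k-r,k])-\imath((k-r,k-1])$. For $r'>r$, the difference $H_k^{(r')}-H_k^{(r)}$ has the form $D(I_1,I_2,I_3)$ with $|I_2|=r-1$. So $H_k^{(r)}$ converges to a stationary sequence $H_k$, and $\|H_k-H_k^{(r)}\|_4\le K\theta^r$. The sum $\sum_{k=1}^nH_k^{(k+r)}$ telescopes, which shows that
\[
e_n:=\sum_{k=1}^nH_k-\imath_n=\lim_{r\to\infty}D((-r,0],\emptyset,(0,n]),\qquad e_n-e_m=\lim_{r\to\infty}D((-r,0],(0,m],(m,n]).
\]
The bounds on $e_n$ now follow from Lemma~\ref{lem:defect}.

Since $H_k^{(r)}$ depends on only $r$ letters and the state chain mixes exponentially fast, $|\mathrm{Cov}(H_0,H_k)|\le K\theta^{|k|}$. Thus $\imath_n+e_n$ has mean $nC$ and variance $nV+O(1)$, with $C=\E H_0$ and $V=\sum_k\mathrm{Cov}(H_0,H_k)$. This proves the first two claims.

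To apply Jirak's theorem, let $\zeta_i$ consist of one sample of $(Z_i,S_i)$ given $S_{i-1}=s$ for each $s$, all drawn independently. The composition of $l$ of these random transitions sends all states to the same state, except with probability $K\theta^l$, because $T$ is primitive. So the stationary chain can be realized as a function of $(\zeta_i,\zeta_{i-1},\dots)$. With $r=\lceil k/2\rceil$, replacing $\zeta_0$ changes $H_k^{(r)}$ with probability at most $K\theta^k$. By H\"older's inequality, $\|H_k-H_k'\|_3\le K\theta^k$. This gives \eqref{eq:BE0}.
\end{IEEEproof}

Singularity enters through the next lemma. Its proof uses exchangeable pairs, in the manner of Stein \cite{stein86}.

\begin{lemma}
\label{lem:anti}
\begin{itemize}
\item[(i)] If $V>0$, then $\sup_a\Pr[a\le\imath_n\le a+1]\le K/\sqrt n$.
\item[(ii)] If the channel is nonsingular, then $q_n:=\sup_a\Pr[a\le\imath_n\le a+1\mid Y_{(0,n]}]$ satisfies
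\[
\E\left[(q_n-K/\sqrt n)^+\right]\le K/n.
\]
In particular, $V>0$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: resampling.} Fix $\ell\ge1$, and let $B_k:=((k-1)\ell,k\ell]$ for $k\in\mathbb Z$. For (i), let $\cG_k$ be generated by $S_{(k-1)\ell}$ and $S_{k\ell}$. For (ii), let it be generated by these two states and $Y_{B_k}$. Let $\cF$ be generated by all the $\cG_k$. Given $\cF$, the blocks $Z_{B_k}$ are independent, and the law of $Z_{B_k}$ depends only on $\cG_k$. Draw conditionally independent copies $Z'_{B_k}$.

For an interval $I\supseteq B_k$, let $\Delta_k(I)$ be $\imath(I)$ minus its value when $Z_{B_k}$ is replaced by $Z'_{B_k}$. Let $B_{k,r}$ be the union of the blocks $B_{k-r},\dots,B_{k+r}$. We claim that
\begin{equation}
\|\Delta_k(I)-\Delta_k(I\cap B_{k,r})\|_4\le K\theta^r\qquad(r\ge0),
\label{eq:local}
\end{equation}
with constants that do not depend on $\ell$. Split $I$ into consecutive intervals $I_1,I_2,B_k,I_3,I_4$, where $I_2\cup B_k\cup I_3=I\cap B_{k,r}$. Then
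\[
\imath(I)-\imath(I\cap B_{k,r})=D(I_1,I_2,B_k\cup I_3\cup I_4)+D(I_2\cup B_k,I_3,I_4)+(\text{terms not involving }Z_{B_k}).
\]
The replacement preserves the law of $Z$, so Lemma~\ref{lem:defect} proves \eqref{eq:local}. The case $r=0$ of this identity also shows that, for fixed $\ell$, the variables $\Delta_k(I)$ have a uniformly bounded exponential moment. By \eqref{eq:local}, the limit
\[
\mu_\ell:=\lim_{r\to\infty}\E|\Delta_1(B_{1,r})|
\]
exists.

\emph{Step 2: $\mu_\ell>0$ for some $\ell$.} Suppose that $\mu_\ell=0$ for all $\ell$.

In case (i), \eqref{eq:local} with $r=0$ gives $\E|\Delta_1(B_1)|\le K$. Hence $\E|\imath_\ell-\E[\imath_\ell|S_0,S_\ell]|\le K$ for all $\ell$. The conditional mean takes at most $|\cS|^2$ values. This is incompatible with the convergence of $(\imath_\ell-\ell C)/\sqrt{\ell V}$ to a standard normal variable, which follows from Lemma~\ref{lem:sum}.

In case (ii), define a row vector and a column vector by
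\[
\alpha^{(r)}(s):=\Pr[S_0=s\mid Z_{(-r\ell,0]}],\qquad\beta^{(r)}(s):=\frac{\Pr[S_\ell=s\mid Z_{(\ell,\ell+r\ell]}]}{\pi(s)}.
\]
These are bounded martingales in $r$. Call their limits $\alpha$ and $\beta$, and put
\[
\alpha_s:=\E[\alpha|S_0=s],\qquad\beta_s:=\E[\beta|S_\ell=s].
\]
By stationarity these vectors do not depend on $\ell$. Moreover $\alpha_s(s)=\E[\alpha(s)^2]/\pi(s)>0$ and $\beta_s(s)=\E[\beta(s)^2]>0$.

Let $\bx,\bx',\by$ have length $\ell$ and satisfy $W(\by|\bx)_{ss'}W(\by|\bx')_{ss'}>0$. The event
\[
\mathcal A:=\{S_0=s,\ S_\ell=s',\ Z_{B_1}=(\bx,\by),\ Z'_{B_1}=(\bx',\by)\}
\]
has positive probability, and on this event
\[
\Delta_1(B_{1,r})=\ln\frac{\alpha^{(r)}W(\by|\bx)\beta^{(r)}}{\alpha^{(r)}W(\by|\bx')\beta^{(r)}}.
\]
The numerator and denominator are bounded, and $\mu_\ell=0$. So $\alpha W(\by|\bx)\beta=\alpha W(\by|\bx')\beta$ almost surely on $\mathcal A$. Given $\mathcal A$, the vectors $\alpha$ and $\beta$ are independent with means $\alpha_s$ and $\beta_{s'}$, by the Markov property. Taking expectations gives \eqref{eq:singular}. After rescaling the vectors, we conclude that the channel is singular, contrary to the hypothesis.

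\emph{Step 3: a concentrated positive sum.} Fix $\ell$ with $\mu_\ell>0$. For an integer $r$, let
\[
\Delta_k:=\Delta_k((0,n]),\qquad\xi_k:=\mathrm{sgn}\,\Delta_k(B_{k,r}).
\]
The index $k$ runs over those values for which $B_{k,r}\subseteq(0,n]$. By \eqref{eq:local}, we can fix $r$ so large that $\E[\xi_k\Delta_k]\ge\mu_\ell/2$ for all such $k$ and all $n$. Put
\[
g(u):=\frac{1-e^{-\lambda u}}\lambda,\qquad\Lambda:=\sum_kg(\xi_k\Delta_k).
\]
The exponential moment bound lets us fix $\lambda>0$ so small that $\E g(\xi_k\Delta_k)\ge\mu_\ell/4$ and $\E e^{8\lambda|\Delta_k(I)|}\le K$. Hence $\E\Lambda\ge2c_0n$ for some $c_0>0$ and all large $n$.

We have $|g(u)-g(u')|\le|u-u'|e^{\lambda(|u|+|u'|)}$. By \eqref{eq:local}, for every $r'\ge r$ the variable $g(\xi_k\Delta_k)$ is therefore within $K\theta^{r'}$ in $L^2$ of a function of $Z_{B_{k,r'}}$ and $Z'_{B_k}$. Exponential mixing of the state chain then shows that the covariances of the terms of $\Lambda$ decay exponentially. So $\Var[\Lambda]\le Kn$, and
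\begin{equation}
\E[(c_0n-\Lambda)^+]\le\frac{\Var[\Lambda]}{c_0n}\le K.
\label{eq:Lambda}
\end{equation}

\emph{Step 4: exchangeability.} For real $a$, let $\psi(x):=\int_a^xe^{-\lambda|v-a|}\,dv$. Then $|\psi|\le1/\lambda$, and $\psi'(x-v)/\psi'(x)$ lies between $e^{-\lambda|v|}$ and $e^{\lambda|v|}$. Integrating in $v$ gives
\begin{equation}
\xi_k\bigl[\psi(\imath_n)-\psi(\imath_n-\Delta_k)\bigr]\ge\psi'(\imath_n)\,g(\xi_k\Delta_k).
\label{eq:pointwise}
\end{equation}
Exchanging $Z_{B_k}$ and $Z'_{B_k}$ preserves the conditional law given $\cF$. It interchanges $\imath_n$ and $\imath_n-\Delta_k$, changes the sign of $\xi_k$, and leaves $\xi_l$ unchanged if $|l-k|>r$. In particular $\E[\xi_k\xi_l|\cF]=0$ for such $l$. Summing \eqref{eq:pointwise} over $k$, we get
\[
\E[\psi'(\imath_n)\Lambda\mid\cF]\le2\,\E\Bigl[\psi(\imath_n)\sum_k\xi_k\Bigm|\cF\Bigr]\le\frac2\lambda\sqrt{(2r+1)n}.
\]
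Since $0\le\psi'\le1$, and $\psi'\ge e^{-\lambda}$ on $[a,a+1]$, it follows that
\[
c_0ne^{-\lambda}\Pr[a\le\imath_n\le a+1\mid\cF]\le K\sqrt n+\E[(c_0n-\Lambda)^+\mid\cF].
\]
The right side does not depend on $a$. For (i), take expectations and use \eqref{eq:Lambda}. For (ii), take conditional expectations given $Y_{(0,n]}$, which is $\cF$-measurable, and use \eqref{eq:Lambda} again. Small $n$ are covered by enlarging $K$. Finally, $\E q_n\to0$ shows that $\|\imath_n-nC\|_2$ is unbounded, so $V>0$ by Lemma~\ref{lem:sum}.
\end{IEEEproof}

In general, a perturbation of bounded mean can spoil a Berry--Esseen bound. It cannot do so if it is dominated by terms that each depend on only half of the block.

\begin{lemma}
\label{lem:BE}
Let $V>0$, $n\ge2$ and $m:=\lfloor n/2\rfloor$. Suppose that a random variable $R$ satisfies
\[
|R-\imath((0,m])-\imath((m,n])|\le A+A'.
\]
Here $A\ge0$ is a function of $(S_i,Z_i)_{i\le m}$, and $A'\ge0$ is a function of $S_m$ and $(S_i,Z_i)_{i>m}$. Then
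\[
\sup_a\left|\Pr[R\le a]-\Phi\left(\frac{a-nC}{\sqrt{nV}}\right)\right|\le\frac{K(1+\E A+\E A')}{\sqrt n}.
\]
In particular, the left side is at most $K/\sqrt n$ for $R=\imath_n$.
\end{lemma}

\begin{IEEEproof}
Let $L:=\imath((0,m])+\imath((m,n])$. Then
\[
|\Pr[R\le a]-\Pr[L\le a]|\le\Pr[|L-a|\le2A]+\Pr[|L-a|\le2A'].
\]
Given the chain up to time $m$, the law of $\imath((m,n])$ depends only on $S_m$. By Lemma~\ref{lem:anti}(i), this law gives mass at most $K/(\pi_{\min}\sqrt n)$ to each unit interval. So the first term on the right is at most $K(1+\E A)/\sqrt n$. The second term is bounded in the same way, by conditioning on $S_m$ and the later part of the chain.

It remains to prove the lemma for $R=L$. Apply the comparison just made to $\imath_n+e_m$, with $A=U((0,m])+|e_m|$ and $A'=U((m,n])$. By Lemma~\ref{lem:sum}, $\imath_n+e_m$ is within $1$ of $\imath_n+e_n$ except with probability $K\theta^m$. So \eqref{eq:BE0} gives the bound for $L$. The last claim follows from Lemma~\ref{lem:defect}(i).
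\end{IEEEproof}

We now return to a general channel. A standard splitting construction reduces it to its components. Choose a multiple $d'$ of $d$ such that $T^{d'}$ is positive on each $\cS_j\times\cS_j$. At the times $t=d',2d',\dots$, if $S_{t-d'}\in\cS_j$, stop with probability
\[
c\,\pi_j(S_t)\big/(T^{d'})_{S_{t-d'}S_t},
\]
using independent randomness. The constant $c$ is chosen so small that this is at most one. Let $\tau$ be the first time at which we stop, and let $J$ be the index of the class containing $S_\tau$.

Under uniform inputs, $\tau$ has an exponential tail and $\Pr[J=j]=w_j$. Given $(\tau,J)=(t,j)$, the state $S_t$ has law $\pi_j$. The interval
\[
I_t:=(t,t+dN],\qquad N:=\lfloor(n-t)/d\rfloor,
\]
then consists of $N$ uses of the stationary component $j$, to which the lemmas apply. We write $\imath_{j,t}$ for the information density of component $j$ on $I_t$.

We may assume that $n$ is large. The event $\tau>n/2$ has probability at most $K/\sqrt n$, so it suffices to consider $t\le n/2$. For such $t$, for $V_j>0$, and for all real $a$ and $u$,
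\begin{equation}
\left|\Phi\left(\frac{a+u-\kappa_j\ln n-dNC_j}{\sqrt{dNV_j}}\right)-F_{j,n}(a)\right|\le\frac{K(t+|u|)}{\sqrt n}.
\label{eq:shift}
\end{equation}

\subsection{Proof of Proposition~\ref{prop:ach}}
\label{ssec:ach}
The use of conditional anti-concentration in the random coding bound follows \cite[Section~3.4.5]{pol10}. Since $\tau$ and $J$ are unknown to the decoder, we merge several decoders through their pairwise error probabilities, as in \cite{fl98}.

Draw the codewords independently and uniformly. Let $\bX$ be the transmitted codeword, $\bY$ the output, and $\bar\bX$ an independent uniform word. For each $j$ and each $t\le n/2$, put
\[
G_{j,t}(\bx,\by):=-\ln\Pr\bigl[\pi_jW(\by_{I_t}|\bar\bX_{I_t})\one\ge\pi_jW(\by_{I_t}|\bx_{I_t})\one\bigr].
\]
By construction, $\Pr[G_{j,t}(\bar\bX,\by)\ge u]\le e^{-u}$ for every $\by$ and $u$. The decoder chooses a codeword that maximizes
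\[
\Gamma:=\max_{j,t}\,(G_{j,t}-t).
\]
By the union bound, $\Pr[\Gamma(\bar\bX,\by)\ge u]\le Ke^{-u}$. A second union bound, over the competing codewords, gives
\begin{equation}
\Pe(n,M)\le\E\min\bigl\{1,KMe^{-\Gamma(\bX,\bY)}\bigr\}=\Pr[\Gamma(\bX,\bY)\le\ln(KM)+\eta],
\label{eq:rcu}
\end{equation}
where $\eta$ is an independent exponential variable with mean one.

Condition on $(\tau,J)=(t,j)$. By a change of measure, the probability in the definition of $G_{j,t}(\bX,\bY)$ equals
\[
\E\bigl[e^{-\imath_{j,t}}\ind\{\imath_{j,t}\ge a\}\bigm|Y_{I_t}\bigr],
\]
evaluated at the realized value $a$ of $\imath_{j,t}$. This expectation is at most $e^{-a}$. Splitting $[a,\infty)$ into unit intervals shows that it is also at most $2q_Ne^{-a}$. If component $j$ is nonsingular, Lemma~\ref{lem:anti}(ii) and Markov's inequality give $q_N\le K/\sqrt n$, except with probability $K/\sqrt n$. Thus, for every component,
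\[
\Gamma(\bX,\bY)\ge\imath_{j,t}+\kappa_j\ln n-t-K
\]
except with probability $K/\sqrt n$. The conditional probability of the event in \eqref{eq:rcu} is therefore at most
\[
\Pr[\imath_{j,t}\le\ln M-\kappa_j\ln n+t+K+\eta]+K/\sqrt n.
\]

If $V_j>0$, then Lemma~\ref{lem:BE} and \eqref{eq:shift} bound this by $F_{j,n}(\ln M)+Kt/\sqrt n$.

If $V_j=0$, then $\kappa_j=0$, and $\|\imath_{j,t}-nC_j\|_2\le Kt$ by Lemma~\ref{lem:sum}. When $\ln M<nC_j$, Chebyshev's inequality gives the bound $Kt^2/(\ln M-nC_j)^2+K/\sqrt n$. Otherwise we use the trivial bound $1=F_{j,n}(\ln M)$.

Averaging over $(\tau,J)$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:conv}}
\label{ssec:conv}
Consider a feedback code with $M$ messages. By (S), the pair $(\tau,J)$ is independent of the message and has the same law as under uniform inputs. Condition throughout on $(\tau,J)=(t,j)$, with $t\le n/2$.

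Split $I_t$ into two intervals $I'$ and $I''$ after $\lfloor N/2\rfloor$ uses of the component. Let $v$ consist of the output word and the states at the three endpoints of $I'$ and $I''$. We allow the decoder to see $v$. Let $P_m$ be the law of $v$ for message $m$, and let $Q$ be its law under uniform inputs. The message and $v$ together determine the input word $\bx$.

For $I\in\{I',I''\}$, with states $s$ and $s'$ at its endpoints, define
\[
R(I):=\begin{cases}
\ln\dfrac{\alpha_sW(\by_I|\bx_I)\beta_{s'}}{\bar W(\by_I)_{ss'}},&\text{if component $j$ is singular},\\[3mm]
\ln\dfrac{W(\by_I|\bx_I)_{ss'}}{\bar W(\by_I)_{ss'}},&\text{otherwise},
\end{cases}
\]
and put $R=R(m,v):=R(I')+R(I'')$ whenever $P_m(v)>0$. This quantity has three properties.

First, it controls the likelihood ratio. The probability $P_m(v)$ is a product of four factors, which correspond to the times up to $t$, to $I'$, to $I''$, and to the fewer than $d$ remaining times. The probability $Q(v)$ is the product of the averages of these factors over their input words. The first and last factors are at most $|\cX|^t$ and $|\cX|^d$ times their averages. In the singular case, $W(\by_I|\bx_I)_{ss'}\le\alpha_sW(\by_I|\bx_I)\beta_{s'}$. In both cases, therefore,
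\begin{equation}
P_m(v)\le|\cX|^{t+d}\,Q(v)\,e^{R(m,v)}.
\label{eq:LR}
\end{equation}

Second, (S) shows that the law of $R$ under every $P_m$ is the law that it has under uniform inputs. In the latter model,
\[
\ln\frac{W(Y_I|X_I)_{ss'}}{\bar W(Y_I)_{ss'}}=\imath(I)+\ln\frac{P(s,s'|Z_I)}{P(s,s'|Y_I)}.
\]
In the singular case we also have $\alpha_sW(Y_I|X_I)\beta_{s'}\le K\pi_jW(Y_I|X_I)\one$. Hence, in both cases,
\begin{equation}
|R(I)-\imath(I)|\le U(I)+K,
\label{eq:close}
\end{equation}
where $\imath$ and $U$ refer to component $j$. So Lemma~\ref{lem:BE} applies to $R$ if $V_j>0$.

Third, if component $j$ is singular, then \eqref{eq:singular} shows that $R$ is a function of $v$ alone.

Let $\gamma_0:=\ln M-(t+d)\ln|\cX|$. The decoding regions are disjoint. By \eqref{eq:LR}, the conditional probability $p_{\mathrm c}$ of correct decoding therefore satisfies, for every $\gamma$,
\begin{equation}
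p_{\mathrm c}\le\Pr[R>\gamma]+\sum_vQ(v)\max_{m:P_m(v)>0}e^{R(m,v)-\gamma_0}\ind\{R(m,v)\le\gamma\},
\label{eq:pc}
\end{equation}
where an empty maximum is zero. We distinguish three cases.

\emph{The component is nonsingular.} Take $\gamma=\gamma_0-\frac12\ln n$. The sum in \eqref{eq:pc} is at most $1/\sqrt n$. By Lemma~\ref{lem:BE} and \eqref{eq:shift},
\begin{equation}
p_{\mathrm c}\le1-F_{j,n}(\ln M)+Kt/\sqrt n.
\label{eq:pcfinal}
\end{equation}

\emph{The component is singular and $V_j>0$.} Take $\gamma=\gamma_0$. We now argue as in \c{}\cite[Lemma~2]{aw13}. Since $R$ is a function of $v$, the sum in \eqref{eq:pc} is at most
\[
\E\bigl[e^{R-\gamma_0}\ind\{R\le\gamma_0\}\bigr]\le\sum_{k\ge0}e^{-k}\Pr[\gamma_0-k-1<R\le\gamma_0-k]\le\frac K{\sqrt n},
\]
where the last step uses Lemma~\ref{lem:BE}. So \eqref{eq:pcfinal} holds again.

\emph{$V_j=0$.} Let $u:=\ln M-nC_j$. If $u<0$, then $p_{\mathrm c}\le1=1-F_{j,n}(\ln M)$. If $u>0$, take $\gamma=\gamma_0-u/2$. By \eqref{eq:close} and Lemma~\ref{lem:sum}, $\|R-nC_j\|_2\le Kt$. Chebyshev's inequality gives
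\[
p_{\mathrm c}\le Kt^2/u^2+e^{-u/2}\le Kt^2/u^2.
\]
If $u=0$, then $\rho_n(\ln M)=\infty$ and there is nothing to prove.

Averaging over $(\tau,J)$ completes the proof. \qed

\section{Discussion}
\label{sec:discussion}

\subsection{Relation to the reverse dispersion}
\label{ssec:reverse}
A symmetric DMC is singular exactly when its reverse dispersion vanishes \cite[Lemma~1]{aw13}. One might therefore expect that, with memory, the third-order term is $\ln\sqrt n$ whenever
\[
V^r:=\lim_{n\to\infty}\frac1n\,\E\bigl[\Var[\imath_n\mid Y_{(0,n]}]\bigr]
\]
is positive. This is false.

Let $\cS=\{0,1\}$ and $\cX=\mathbb Z_3$. Let $S_i=S_{i-1}\oplus A_i$, where the $A_i$ are independent fair bits. The output is $(X_i+N_i,A_i)$, where $N_i=0$ if $S_i=0$, and $N_i$ is uniform on $\{1,2\}$ if $S_i=1$. This channel is symmetric and primitive. Put $k:=S_1+\dots+S_n$. The entry $W(\by|\bx)_{ss'}$ is either zero or $2^{-n-k}$, and $k$ is determined by $s$ and $\by$. So the channel is singular, with unit vectors for $\alpha_s$ and $\beta_s$.

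We have $\imath_n=n\ln3-(k+1)\ln2$, and so $V=(\ln2)^2/4$. By Theorem~\ref{thm:main}, the third-order term is bounded. Given the output, however, the two values of $S_0$ are equally likely, and they lead to the counts $k$ and $n-k$. Hence $V^r=V>0$. The conditional law of $\imath_n$ has variance of order $n$ but only two atoms, and it is the size of the atoms that governs the third-order term.

\subsection{On dropping the symmetry assumption}
Proposition~\ref{prop:ach} does not use symmetry, and it allows the input to drive the state. For instance, it shows that on any primitive nonsingular channel with intersymbol interference, uniform inputs achieve a third-order term of $\ln\sqrt n$, with $C$ and $V$ given by \eqref{eq:CV}. The converse uses symmetry only through (S), so Theorems~\ref{thm:main} and~\ref{thm:general} hold for every channel with that property. Some such assumption is needed. Uniform inputs are not optimal in general, and even memoryless asymmetric channels can have logarithmic coefficients other than $0$ and $1/2$ \cite{fs26}, \cite[Theorem~2.10]{bk26}. We do not determine the third-order term for general asymmetric channels with memory.

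\subsection{Limitations}
Our bounds do not identify the $O(1)$ terms. In particular, they do not say whether feedback improves these terms. Theorem~\ref{thm:general} also omits finitely many values of $\epsilon$ for decomposable channels. At those values, the leading part of the error probability is flat in $\ln M$ on one side of the threshold at least, and an estimate with accuracy $n^{-1/2}$ does not locate the crossing. No value of $\epsilon$ is omitted in Theorem~\ref{thm:main}.

\end{document}
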